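# A short proof of the renormalised equation in regularity structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruned, Chandra, Chevyrev and Hairer proved that renormalising a solution of the abstract equation attached to a subcritical system of SPDEs yields a solution of an explicit equation of the same kind. We give a short proof of their theorem in its original generality, starting from the formula that defines the renormalisation group. We solve the abstract equation with coefficients in an algebra of power series, and observe that splitting a contraction at the root maps solutions to solutions. The only tools are Taylor's formula and the chain rule. No grafting, pre-Lie structure or cointeraction is needed.

## 1 Introduction

The theory of regularity structures [Hai14] solves a singular SPDE by lifting it to a fixed point problem for expansions in decorated trees. Renormalisation acts on these expansions through a group $\mathfrak R$ of linear maps, built in [BHZ19]. One then has to determine which equation the renormalised solution satisfies. This is the main theorem of Bruned, Chandra, Chevyrev and Hairer [BCCH21, Thm 3.25]: if $U$ solves the lifted equation with nonlinearity $F$ and $M\in\mathfrak R$, then $MU$ solves it with an explicit nonlinearity $MF$.

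The purpose of this article is to give a short proof of that theorem. We allow for systems, derivatives of any order, products and derivatives of noises, extended decorations, and the full group $\mathfrak R$.

The argument is already visible for a scalar ODE $\dot y=f(y)$, if one ignores decorations. Let $\mathcal I$ be the operation that attaches a tree to a new root. The lifted equation and its solution are
$$
W=f(u+\mathcal I[W]),\qquad W=\sum_\sigma \sigma\,c[\sigma](u),
$$
where the $c[\sigma]$ are the normalised elementary differentials of $f$. This formula remains true when $u$ lies in an algebra of power series.

The map $M$ splits a tree into connected pieces in all possible ways, collapses each piece $\sigma$ to a node, and multiplies by a number $g(\sigma)$ for each piece. Let $\delta$ do the same, except that it records the piece containing the root in a separate tensor factor instead of applying $g$ to it. Then $M=(g\otimes\mathrm{id})\delta$, the map $\delta$ is multiplicative, and
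$$
\delta\mathcal I=(\mathcal I\otimes\mathrm{id})\delta+\mathbf 1\otimes\mathcal IM .
$$
Hence $\delta W$ solves the *same* equation as $W$, with $u$ replaced by $\hat y=u+\mathcal I[MW]$. It follows that $\delta W=\sum_\sigma\sigma\otimes c[\sigma](\hat y)$. Applying $g$ gives
$$
MW=\hat f(u+\mathcal I[MW]),\qquad \hat f=\sum_\sigma g(\sigma)\,c[\sigma],
$$
which is the renormalised equation. The same computation works for SPDEs once the noises are treated as additional unknowns.

### 1.1 A review of earlier proofs

The proof in [BCCH21] develops an idea of [BCFP19]. It introduces grafting operators and shows, by extending [CL01], that they generate all trees. It then proves that the elementary differentials and the adjoint of $M$ are morphisms for these operators. The first property is obtained through an auxiliary space of trees and a Faà di Bruno formula, and the second from the cointeraction theorem of [BHZ19]. Bailleul and Hoshino [BH26, Sec. 6] removed the auxiliary space while keeping the pre-Lie strategy; see also [Che22].

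The shortest earlier derivation of the renormalised PDE that we know of is due to Bailleul and Bruned [BB21a, BB21b]. It relies on the product $\star$ of [BM23], on its associativity and its duality with the recentring coaction, and on a morphism property of the elementary differentials for $\star$. Their setting differs from that of [BCCH21]. It avoids extended decorations and covers further renormalisation maps, which we do not consider. In [Bru23], renormalisation is interpreted as a substitution law for B-series in the sense of [CHV10].

Several of our ingredients are borrowed.

- Separating the contraction at the root from the other contractions is due to Bruned [Bru18]. The recursion for $\delta$ is that of the coaction of [Hai14, Sec. 8], with $M$ inserted.
- Applying a multiplicative map to a fixed point equation for trees is a familiar device for Dyson–Schwinger equations [BK06]; compare [GKT14].
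- The Taylor expansion in Lemma 3.1 is classical for B-series, and its chain rule step appears in [BCCH21, App. A.2].
- For ODEs and $M=\mathrm{id}$, our formula for $\delta W$ is a form of the B-series composition theorem [HW74].

What appears to be new is the use of $\delta W$ as a solution over a larger algebra. This reduces the renormalisation statement to a second application of the lemma that computes $W$.

### 1.2 Outline of the paper

Section 2 recalls the setting and states two key lemmas, followed by the main result, Theorem 2.6. These are proved in Section 3. Section 4 deduces the renormalised PDE of [BCCH21, Thm 5.7], and Appendix A shows that $F\mapsto MF$ is a group action preserving the allowed equations.

From [BHZ19], the proof of Theorem 2.6 takes only definitions and the basic properties (R1)–(R4) below. No result of [BCCH21] is used. We do not revisit the local existence theory of that paper or the stochastic estimates on which it relies.

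## 2 Algebraic theory and main theorem

### 2.1 Trees and rules

Fix a scaling $\mathfrak s$ on $\mathbb R^{d+1}$ and a finite set $\mathfrak L=\mathfrak L_+\sqcup\mathfrak L_-$. It consists of kernel types, of degree $|\mathfrak t|_{\mathfrak s}>0$, and noise types, of negative degree. Set
$$
\mathcal E=\mathfrak L\times\mathbb N^{d+1},\qquad \mathcal O=\mathfrak L_+\times\mathbb N^{d+1},\qquad (\mathfrak t,p)+k=(\mathfrak t,p+k).
$$
Elements of $\mathcal E\setminus\mathcal O$ are called noise labels. We identify multisets with multi-indices.

A *tree* is a finite non-planar rooted tree with the following decorations. Each edge $e$ has a label $(\mathfrak t(e),\mathfrak e(e))\in\mathcal E$. Each node $x$ has a polynomial decoration $\mathfrak n(x)\in\mathbb N^{d+1}$ and an extended decoration $\mathfrak o(x)\in\mathbb Z^{d+1}\oplus\mathbb Z(\mathfrak L)$.

The product of two trees identifies their roots and adds the decorations there. A single node is written $\bullet^{\mathfrak o}X^k$, with $\mathbf 1=\bullet^0X^0$. The tree $\mathcal I_a[\tau]$ is obtained by joining $\tau$ to a new undecorated root by an edge labelled $a$. Every tree has a unique expression
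$$
\tau=\bullet^{\mathfrak o}X^k\prod_j\mathcal I_{a_j}[\tau_j]^{\beta_j},\qquad a_j=(\mathfrak t_j,p_j),\tag{2.1}
$$
with distinct pairs $(a_j,\tau_j)$ and $\beta_j\ge1$. In this situation $\alpha$ denotes the multiset of labels of the edges at the root. We put
$$
[\tau]=\sum_x\big(\mathfrak n(x)+\mathfrak o(x)\big)+\sum_e\big(\mathfrak t(e)-\mathfrak e(e)\big),\qquad |\tau|_+=\big|[\tau]\big|_{\mathfrak s},
$$
with $|\cdot|_{\mathfrak s}$ extended additively. The degree $|\tau|_-$ is defined in the same way with $\mathfrak o$ omitted.

Let $\mathcal V$ be the space of all formal series of trees, with coefficientwise convergence. Let $\mathcal A$ be the subspace of series whose trees have $\mathfrak o=0$ at the root. By (2.1), $\mathcal A$ is the algebra of formal power series in the variables $X_i$ and $\mathcal I_a[\tau]$, and $\mathcal V$ is an $\mathcal A$-module.

Fix a normal complete rule $R$, subcritical with respect to a map $\mathrm{reg}\colon\mathfrak L\to\mathbb R$ [BHZ19, Sec. 5]. The rule provides sets $D(\mathfrak t,N)$ of allowed extended decorations at a node with incoming type $\mathfrak t$ and multiset $N$ of outgoing labels. These sets are empty if $N\notin R(\mathfrak t)$. For $\mathfrak t\in\mathfrak L_+$, call the tree (2.1) *$\mathfrak t$-conforming* if

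- $\mathfrak o\in D(\mathfrak t,\alpha)$;
- $\tau_j$ is $\mathfrak t_j$-conforming when $\mathfrak t_j\in\mathfrak L_+$, and $\tau_j=\mathbf 1$ when $\mathfrak t_j\in\mathfrak L_-$.

Let $\mathcal T^{\rm ex}$ be the set of trees spanning the extended regularity structure of $R$. As in [BCCH21], we keep only those trees whose noise edges end in a leaf $\mathbf 1$. We use the following properties of this construction.

**(R1)** The $\mathfrak t$-conforming trees are exactly those $\tau\in\mathcal T^{\rm ex}$ for which $\mathcal I_{(\mathfrak t,0)}[\tau]\in\mathcal T^{\rm ex}$.

**(R2)** One has $0\in D(\mathfrak t,\emptyset)$, and $|\mathfrak o|_{\mathfrak s}\le0$ for every extended decoration occurring in $\mathcal T^{\rm ex}$.

**(R3)** For every $\gamma$, only finitely many $\tau\in\mathcal T^{\rm ex}$ have $|\tau|_+\le\gamma$.

A *driver* is a pair $\mathfrak l=(\hat{\mathfrak l},\mathfrak o)$, where $\hat{\mathfrak l}$ is a multiset of noise labels. It is represented by the tree $\Xi_{\mathfrak l}=\bullet^{\mathfrak o}\prod_{a\in\hat{\mathfrak l}}\mathcal I_a[\mathbf 1]$. We write $\mathfrak D_{\mathfrak t}$ for the finite set of drivers for which $\Xi_{\mathfrak l}$ is $\mathfrak t$-conforming.

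### 2.2 The renormalisation group

An element $M=(g\otimes\mathrm{id})\Delta^-_{\rm ex}$ of $\mathfrak R$ is specified by a real function $g$ on the finite set $\{\sigma\in\mathcal T^{\rm ex}:|\sigma|_-<0\}$. We extend $g$ by setting $g(\bullet^{\mathfrak o})=1$ for all $\mathfrak o$, and $g=0$ on all remaining trees.

A *contraction* of a tree $\tau$ consists of a set $A$ of edges, multi-indices $\mathfrak m(x)\le\mathfrak n(x)$ for the nodes $x$, and multi-indices $\varepsilon(e)$ for the edges $e\notin A$. It determines three objects.

- Its *weight* is $w=\frac1{\varepsilon!}\binom{\mathfrak n}{\mathfrak m}$.
- Its *pieces* are the connected components, single nodes included, that remain when the edges outside $A$ are deleted. They inherit their edge labels and extended decorations from $\tau$. Their polynomial decoration at $x$ is $\mathfrak m(x)+\sum_e\varepsilon(e)$, where $e$ runs over the deleted edges joining $x$ to a child.
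- Its *quotient* $\tau/A$ is obtained by collapsing each piece $\sigma$ to a node with extended decoration $[\sigma]$ and polynomial decoration $\sum_{x\in\sigma}(\mathfrak n-\mathfrak m)(x)$, and by adding $\varepsilon(e)$ to the label of each $e\notin A$.

With this notation, the definition of $M$ in [BHZ19] reads
$$
M\tau=\sum_{(A,\mathfrak m,\varepsilon)}w\,\Big(\prod_{\text{pieces }\sigma}g(\sigma)\Big)\,\tau/A.\tag{2.2}
$$
The nodes outside the extracted subforest of [BHZ19] appear here as one-node pieces, on which our extension of $g$ forces $\mathfrak m$ and $\varepsilon$ to vanish. Since $[\tau/A]=[\tau]$, the map $M$ preserves $|\cdot|_+$. Completeness of the rule gives the last property that we need, which is part of the construction of $\mathfrak R$.

**(R4)** $M$ maps the span of $\mathcal T^{\rm ex}$ to itself.

Formula (2.2) makes sense for every tree. Apart from the nodes $\bullet^{\mathfrak o}$, the function $g$ has finite support, so a given tree occurs in $M\tau$ for only finitely many $\tau$. Hence $M$ extends continuously to $\mathcal V$.

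### 2.3 Allowable equations

Let $\mathscr C$ be the algebra of smooth functions of finitely many of the variables $(\mathcal X_a)_{a\in\mathcal E}$. It carries the derivations $D_a=\partial/\partial\mathcal X_a$ and $\partial_i=\sum_a\mathcal X_{a+e_i}D_a$.

Split $\mathcal O=\mathcal O_+\sqcup\mathcal O_-$ according to the sign of $\mathrm{reg}(\mathfrak t,p)=\mathrm{reg}(\mathfrak t)-|p|_{\mathfrak s}$. Let $\mathscr P\subset\mathscr C$ consist of the functions that depend only on variables in $\mathcal O$ and are polynomial in those in $\mathcal O_-$. This subalgebra is stable under $D_a$ and $\partial_i$.

If $y=(y_a)$ is a family in an algebra of formal power series, with constant terms $y^0$, we set
$$
f(y)=\sum_\alpha\frac{D^\alpha f(y^0)}{\alpha!}\,(y-y^0)^\alpha,\qquad f\in\mathscr C.\tag{2.3}
$$
This is substitution into the Taylor series of $f$. It is therefore multiplicative in $f$ and satisfies Taylor's formula and the chain rule. It also commutes with every continuous algebra morphism that preserves constant terms.

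A *nonlinearity* is a family $F=(F^{\mathfrak l}_{\mathfrak t})$ in $\mathscr P$, indexed by $\mathfrak t\in\mathfrak L_+$ and $\mathfrak l\in\mathfrak D_{\mathfrak t}$. We put $F^{\mathfrak l}_{\mathfrak t}=0$ for all other drivers.

**Definition 2.1.** Write $F^{(\hat{\mathfrak l},\mathfrak o)}_{\mathfrak t}=\sum_jf_j\mathcal X^{\alpha_j}$, with distinct $\alpha_j$ supported in $\mathcal O_-$ and non-zero functions $f_j$ of the variables in $\mathcal O_+$. Then $F$ *obeys* $R$ if $\mathfrak o\in D(\mathfrak t,\hat{\mathfrak l}+\alpha'+\alpha'')$ whenever, for some $j$, $\alpha'\le\alpha_j$ and $\alpha''$ is a multiset of variables on which $f_j$ depends.

Every non-vanishing derivative has order $\alpha'+\alpha''$ for such a pair. So if $F$ obeys $R$, then
$$
D^\alpha F^{(\hat{\mathfrak l},\mathfrak o)}_{\mathfrak t}\not\equiv0\quad\Longrightarrow\quad\mathfrak o\in D(\mathfrak t,\hat{\mathfrak l}+\alpha).\tag{2.4}
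$$

The space $\mathcal H^{\rm ex}$ consists of the families of finite sums
$$
U_{\mathfrak t}=\sum_p\frac{u_{(\mathfrak t,p)}}{p!}X^p+\mathcal I_{(\mathfrak t,0)}[U^R_{\mathfrak t}],\qquad\mathfrak t\in\mathfrak L_+,\tag{2.5}
$$
in which $U^R_{\mathfrak t}$ is supported on $\mathfrak t$-conforming trees. For $u\in\mathbb R^{\mathcal O}$, $V\in\mathcal V^{\mathfrak L_+}$ and $a=(\mathfrak t,p)\in\mathcal O$, define
$$
J_a(u,V)=\sum_k\frac{u_{a+k}}{k!}X^k+\mathcal I_a[V_{\mathfrak t}],\qquad\Phi^F_{\mathfrak t}(u,V)=\sum_{\mathfrak l}F^{\mathfrak l}_{\mathfrak t}\big(J(u,V)\big)\,\Xi_{\mathfrak l}.\tag{2.6}
$$
Thus $J(u,U^R)$ is the family of abstract derivatives of $U$. The series $\Phi^F_{\mathfrak t}(u,U^R)$ is the right hand side of the lifted equation, usually written $\sum_{\mathfrak l}F^{\mathfrak l}_{\mathfrak t}(U)\Xi_{\mathfrak l}$.

### 2.4 Truncations and coherence

Let $\ell(\tau)$ be the number of kernel edges of $\tau$ plus $\sum_x|\mathfrak n(x)|$. Let $\mathbf p_{\le L}$ be the projection onto trees with $\ell(\tau)\le L$. For $L\in\mathbb N$, set
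$$
\gamma_L=\max\{|\tau|_+:\tau\in\mathcal T^{\rm ex},\ \ell(\tau)\le L\},\qquad\bar L=\max\{\ell(\tau):\tau\in\mathcal T^{\rm ex},\ |\tau|_+\le\gamma_L\}.
$$
We record two properties of $\Phi^F$.

**(T1)** $\mathbf p_{\le L}\Phi^F(u,V)$ depends on $V$ only through $\mathbf p_{\le L-1}V$. Indeed, $\ell$ is additive under products, and $\mathcal I_a$ increases it by one for $a\in\mathcal O$.

**(T2)** If (2.4) holds and each $V_{\mathfrak t}$ is supported on $\mathfrak t$-conforming trees, then so is each $\Phi^F_{\mathfrak t}(u,V)$. Indeed, by (2.3), a tree with driver $\mathfrak l$ and kernel edges $\alpha'$ at its root can occur only if $D^\alpha F^{\mathfrak l}_{\mathfrak t}\not\equiv0$ for some $\alpha\ge\alpha'$. In that case $D^{\alpha'}F^{\mathfrak l}_{\mathfrak t}\not\equiv0$, and (2.4) applies.

By (T1), the equation $W=\Phi^F(u,W)$ has a unique solution $W^F(u)\in\mathcal V^{\mathfrak L_+}$, obtained by iteration from $0$. Induction on the order of truncation also gives
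$$
\mathbf p_{\le L}V=\mathbf p_{\le L}\Phi^F(u,V)\quad\Longrightarrow\quad\mathbf p_{\le L}V=\mathbf p_{\le L}W^F(u).\tag{2.7}
$$
If (2.4) holds, then $W^F_{\mathfrak t}(u)$ is supported on $\mathfrak t$-conforming trees, by (T2).

Consider a tree whose noise edges all end in $\mathbf 1$. Write it as $\tau=\Xi_{\mathfrak l}X^k\prod_j\mathcal I_{a_j}[\tau_j]^{\beta_j}$, with $a_j\in\mathcal O$ and distinct pairs $(a_j,\tau_j)$. Its elementary differential and symmetry factor are
$$
\Upsilon^F_{\mathfrak t}[\tau]=\Big(\partial^k\prod_jD_{a_j}^{\beta_j}F^{\mathfrak l}_{\mathfrak t}\Big)\prod_j\Upsilon^F_{\mathfrak t_j}[\tau_j]^{\beta_j},\qquad S(\tau)=k!\prod_j\beta_j!\,S(\tau_j)^{\beta_j}.
$$

**Definition 2.2.** An element $U\in\mathcal H^{\rm ex}$ is *coherent to order $L$ with $F$* if, for every $\mathfrak t$ and every $\mathfrak t$-conforming $\tau$ with $\ell(\tau)\le L$, the coefficient of $\tau$ in $U^R_{\mathfrak t}$ is $\Upsilon^F_{\mathfrak t}[\tau](u)/S(\tau)$.

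The first key lemma identifies the formal solution.

**Lemma 2.3.** *For every nonlinearity $F$ and every $u\in\mathbb R^{\mathcal O}$,*
$$
W^F_{\mathfrak t}(u)=\sum_\tau\frac{\Upsilon^F_{\mathfrak t}[\tau](u)}{S(\tau)}\,\tau,
$$
*where the sum runs over the trees whose noise edges end in $\mathbf 1$.*

### 2.5 The main theorem

Let $\langle M\tau,\Xi_{\mathfrak l}\rangle$ denote the coefficient of $\Xi_{\mathfrak l}$ in $M\tau$. The renormalised nonlinearity of [BCCH21] is the finite sum
$$
(MF)^{\mathfrak l}_{\mathfrak t}=\sum_{\tau\in\mathcal T^{\rm ex}}\frac{\langle M\tau,\Xi_{\mathfrak l}\rangle}{S(\tau)}\,\Upsilon^F_{\mathfrak t}[\tau]\in\mathscr P,\qquad\mathfrak l\in\mathfrak D_{\mathfrak t}.\tag{2.8}
$$
The second key lemma is the untruncated form of the theorem.

**Lemma 2.4.** *If $F$ satisfies (2.4), then $MW^F(u)=W^{MF}(u)$ for all $M\in\mathfrak R$ and $u\in\mathbb R^{\mathcal O}$.*

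For $U\in\mathcal H^{\rm ex}$, we write $MU$ for the element (2.5) with the same $u$ and with $MU^R$ in place of $U^R$.

**Remark 2.5.** Suppose that $g$ vanishes on the planted trees $\mathcal I_a[\sigma]$ with $a\in\mathcal O$, as the BPHZ character does. Then $M$ commutes with these $\mathcal I_a$, as is used in [BCCH21], and $MU$ is literally the image of $U$ under $M$. For other $g$, this image has additional terms outside $\mathcal H^{\rm ex}$, where nonlinearities are not defined, and $MU$ is its component in $\mathcal H^{\rm ex}$. Both facts follow from Lemma 3.2(iii). We place no restriction on $g$ in the theorem below.

**Theorem 2.6** ([BCCH21, Thm 3.25]). *Let $F$ obey $R$, let $L\in\mathbb N$, and let $U\in\mathcal H^{\rm ex}$ satisfy*
$$
\mathbf p_{\le\bar L}\sum_{\mathfrak l\in\mathfrak D_{\mathfrak t}}F^{\mathfrak l}_{\mathfrak t}(U)\Xi_{\mathfrak l}=\mathbf p_{\le\bar L}U^R_{\mathfrak t},\qquad\mathfrak t\in\mathfrak L_+.
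$$
*Then $U$ is coherent to order $\bar L$ with $F$. Moreover, for every $M\in\mathfrak R$,*
$$
\mathbf p_{\le L}MU^R_{\mathfrak t}=\mathbf p_{\le L}\sum_{\mathfrak l\in\mathfrak D_{\mathfrak t}}(MF)^{\mathfrak l}_{\mathfrak t}(MU)\Xi_{\mathfrak l},\qquad\mathfrak t\in\mathfrak L_+.
$$

The following complement is not needed for the theorem and is proved in Appendix A.

**Proposition 2.7.** *If $F$ satisfies (2.4), then so does $MF$, and $M'(MF)=(M'M)F$ for all $M,M'\in\mathfrak R$. If in addition $D(\mathfrak t,N)\subset D(\mathfrak t,N+\{a\})$ for all $\mathfrak t\in\mathfrak L_+$, all $N$ and all $a\in\mathcal O_+$, then $MF$ obeys $R$.*

The last hypothesis is the form in which [BCCH21] uses its non-degeneracy assumption on the rule. Theorem 2.6 does not require it.

## 3 Proof of Theorem 2.6

We first deduce the theorem from the two key lemmas.

*Proof of Theorem 2.6.* Let $W=W^F(u)$. By (2.7), $\mathbf p_{\le\bar L}U^R=\mathbf p_{\le\bar L}W$, so coherence follows from Lemma 2.3.

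The difference $U^R-W$ is supported on trees of $\mathcal T^{\rm ex}$ with $\ell(\tau)>\bar L$, and these have $|\tau|_+>\gamma_L$. The map $M$ preserves this degree and the span of $\mathcal T^{\rm ex}$. Hence every tree in $M(U^R-W)$ has $\ell>L$. Lemma 2.4 and (T1) now give
$$
\mathbf p_{\le L}MU^R=\mathbf p_{\le L}MW=\mathbf p_{\le L}\Phi^{MF}(u,MW)=\mathbf p_{\le L}\Phi^{MF}(u,MU^R).\qquad\square
$$

### 3.1 The equation over an algebra of coefficients

We regard each noise type as one more unknown, whose right hand side is $1$. To this end, define $F_{\mathfrak t,\mathfrak o}\in\mathscr C$ for all $\mathfrak t\in\mathfrak L$ by
$$
F_{\mathfrak t,\mathfrak o}=\sum_{\hat{\mathfrak l}}F^{(\hat{\mathfrak l},\mathfrak o)}_{\mathfrak t}\mathcal X^{\hat{\mathfrak l}}\quad(\mathfrak t\in\mathfrak L_+),\qquad F_{\mathfrak t,\mathfrak o}=\mathbb 1_{\{\mathfrak o=0\}}\quad(\mathfrak t\in\mathfrak L_-).
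$$
For an arbitrary tree (2.1), define recursively
$$
c_{\mathfrak t}[\tau]=\frac{\partial^kD^\alpha F_{\mathfrak t,\mathfrak o}}{k!}\prod_j\frac{c_{\mathfrak t_j}[\tau_j]^{\beta_j}}{\beta_j!}.\tag{3.1}
$$
These functions are polynomials in the noise variables with coefficients in $\mathscr P$.

Let $B$ be a real algebra of formal power series in any set of variables. Write $\mathcal V\hat\otimes B$ for the space of series of trees with coefficients in $B$. Its subspace $\mathcal A\hat\otimes B$ is again an algebra of formal power series, so (2.3) applies in it. For $b\in B^{\mathcal E}$, $W\in(\mathcal V\hat\otimes B)^{\mathfrak L}$ and $a=(\mathfrak t,p)\in\mathcal E$, extend (2.6) by
$$
J_a(b,W)=\sum_k\frac{X^k}{k!}\otimes b_{a+k}+(\mathcal I_a\otimes\mathrm{id})W_{\mathfrak t}.
$$

**Lemma 3.1.** *For every $b\in B^{\mathcal E}$, the system*
$$
W_{\mathfrak t}=\sum_{\mathfrak o}\bullet^{\mathfrak o}\,F_{\mathfrak t,\mathfrak o}\big(J(b,W)\big),\qquad\mathfrak t\in\mathfrak L,\tag{3.2}
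$$
*has exactly one solution, namely $W_{\mathfrak t}=\sum_\tau\tau\otimes c_{\mathfrak t}[\tau](b)$.*

*Proof.* Write $W_{\mathfrak t}=\sum_\tau\tau\otimes w_{\mathfrak t}[\tau]$ and $J(b,W)=P+H$, where
$$
P_a=\sum_k\frac{X^k}{k!}\otimes b_{a+k},\qquad H_a=\sum_\tau\mathcal I_a[\tau]\otimes w_{\mathfrak t}[\tau].
$$
Since $\partial P_a/\partial X_i=P_{a+e_i}$, the chain rule gives $\frac{\partial}{\partial X_i}f(P)=(\partial_if)(P)$ for every $f\in\mathscr C$. The coefficient of $X^k$ in $f(P)$ is therefore $(\partial^kf)(b)/k!$. Taylor's formula then yields
$$
F_{\mathfrak t,\mathfrak o}(P+H)=\sum_{k,\alpha}\Big(\frac{X^k}{k!}\otimes(\partial^kD^\alpha F_{\mathfrak t,\mathfrak o})(b)\Big)\frac{H^\alpha}{\alpha!}.
$$
Expand $H^\alpha$ by the multinomial theorem. The coefficient of the tree (2.1) on the right of (3.2) is then
$$
\frac{(\partial^kD^\alpha F_{\mathfrak t,\mathfrak o})(b)}{k!}\prod_j\frac{w_{\mathfrak t_j}[\tau_j]^{\beta_j}}{\beta_j!}.
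$$
So (3.2) says exactly that the $w_{\mathfrak t}[\tau]$ satisfy the recursion (3.1) evaluated at $b$. $\square$

*Proof of Lemma 2.3.* Take $B=\mathbb R$ and $b=u$, extended by zero to the noise labels. For $\mathfrak t\in\mathfrak L_-$, equation (3.2) reads $W_{\mathfrak t}=\mathbf 1$. Thus $J_a(u,W)=\mathcal I_a[\mathbf 1]$ for noise labels $a$, and the remaining equations read $W=\Phi^F(u,W)$.

It remains to compare (3.1) with $\Upsilon^F/S$. For $\mathfrak t\in\mathfrak L_-$ we have $c_{\mathfrak t}[\tau]=\mathbb 1_{\{\tau=\mathbf 1\}}$. So only trees whose noise edges end in $\mathbf 1$ contribute, and the noise edges at the root contribute the factor $1/\hat{\mathfrak l}!$ to the product in (3.1). Setting the noise variables to zero commutes with $\partial_i$ and with $D_a$ for $a\in\mathcal O$. It also turns $D^{\hat{\mathfrak l}}F_{\mathfrak t,\mathfrak o}/\hat{\mathfrak l}!$ into $F^{(\hat{\mathfrak l},\mathfrak o)}_{\mathfrak t}$. Induction on $\tau$ gives $c_{\mathfrak t}[\tau](u)=\Upsilon^F_{\mathfrak t}[\tau](u)/S(\tau)$. $\square$

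### 3.2 Splitting a contraction at the root

Given a contraction of $\tau$, let $\sigma_0$ be the piece containing the root. Let $(\tau/A)^\circ\in\mathcal A$ be the quotient with the extended decoration of its root reset to zero. Define
$$
\delta\tau=\sum_{(A,\mathfrak m,\varepsilon)}w\,\Big(\prod_{\text{other pieces }\sigma}g(\sigma)\Big)\,\sigma_0\otimes(\tau/A)^\circ,\qquad\hat g(\sigma\otimes y)=g(\sigma)\,\bullet^{[\sigma]}y.
$$
As for $M$, each output term arises from only finitely many inputs. We thus obtain continuous maps $\delta\colon\mathcal V\to\mathcal V\hat\otimes\mathcal A$ and $\hat g\colon\mathcal V\hat\otimes\mathcal A\to\mathcal V$. Formula (2.2) says that
$$
M=\hat g\circ\delta.\tag{3.3}
$$

**Lemma 3.2.**

*(i) The map $\delta$ restricts to an algebra morphism $\mathcal A\to\mathcal A\hat\otimes\mathcal A$ that preserves constant terms. One has $\delta X_i=X_i\otimes\mathbf 1+\mathbf 1\otimes X_i$, and $\delta(\bullet^{\mathfrak o}y)=(\bullet^{\mathfrak o}\otimes\mathbf 1)\,\delta y$ for $y\in\mathcal A$.*

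*(ii) For every $a\in\mathcal E$ and $V\in\mathcal V$,*
$$
\delta\mathcal I_a[V]=(\mathcal I_a\otimes\mathrm{id})\delta V+\sum_k\frac{X^k}{k!}\otimes\mathcal I_{a+k}[MV].
$$

*(iii) The map $M$ fixes polynomials. The difference $M\mathcal I_a[\tau]-\mathcal I_a[M\tau]$ contains only trees with a non-zero extended decoration at the root, and it vanishes if $g(\mathcal I_a[\sigma])=0$ for all $\sigma$. If $\tau$ is $\mathfrak t$-conforming, then so is every tree in $M\tau$.*

*Proof.* We start with (ii). Consider a contraction of $\mathcal I_a[\tau]$, and let $e$ be the edge at the root. If $e\in A$, the root piece is $\mathcal I_a[\sigma_0]$, where $\sigma_0$ is the root piece of the induced contraction of $\tau$. Everything else is as in $\delta\tau$, which gives the first term. If $e\notin A$ and $\varepsilon(e)=k$, the root piece is $X^k$, and $e$ receives the label $a+k$ and the weight $1/k!$. All pieces of $\tau$ are then evaluated by $g$, as in (2.2), which gives the second term.

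For (i), take a tree (2.1). A contraction of it amounts to a choice of $m\le k$ at the root together with independent contractions of its planted factors. The weight is $\binom km$ times the product of their weights. The root piece is $\bullet^{\mathfrak o}X^m$ times the product of their root pieces, and $(\tau/A)^\circ$ is $X^{k-m}$ times the product of their reset quotients. Hence
$$
\delta\tau=(\bullet^{\mathfrak o}\otimes\mathbf 1)\,(X\otimes\mathbf 1+\mathbf 1\otimes X)^k\prod_j\big(\delta\mathcal I_{a_j}[\tau_j]\big)^{\beta_j}.
$$
Neither $\delta X_i$ nor $\delta\mathcal I_a[\tau]$ has a constant term, and (i) follows by continuity.

For (iii), apply $\hat g$ to (i) and (ii), and recall that $g(X^k)=\mathbb 1_{\{k=0\}}$. This gives $MX^k=X^k$ and
$$
M\mathcal I_a[\tau]-\mathcal I_a[M\tau]=\hat g\,(\mathcal I_a\otimes\mathrm{id})\,\delta\tau.
$$
The trees on the right have root decoration $[\sigma]$, where $\sigma$ is of the form $\mathcal I_a[\sigma']$ and $g(\sigma)\ne0$. By (R2),
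$$
g(\sigma)\ne0\ \text{ and }\ \sigma\text{ has an edge}\quad\Longrightarrow\quad\big|[\sigma]\big|_{\mathfrak s}=|\sigma|_+\le|\sigma|_-<0.\tag{3.4}
$$
So this decoration is non-zero. In particular, every tree in $\mathcal I_{(\mathfrak t,0)}[M\tau]$ occurs in $M\mathcal I_{(\mathfrak t,0)}[\tau]$, and the last claim follows from (R1) and (R4). $\square$

### 3.3 Renormalising the formal solution

*Proof of Lemma 2.4.* Let $W=W^F(u)$. Extend it as above by $W_{\mathfrak t}=\mathbf 1$ for noise types and $u_a=0$ for noise labels, so that it solves (3.2) with $B=\mathbb R$. Put
$$
y=J(u,W),\qquad\hat y=J(u,MW).
$$
By Lemma 3.2(i)–(ii) and the binomial formula, for every $a=(\mathfrak t,p)\in\mathcal E$,
$$
\delta y_a=\sum_k\frac{X^k}{k!}\otimes\Big(\sum_m\frac{u_{a+k+m}}{m!}X^m+\mathcal I_{a+k}[MW_{\mathfrak t}]\Big)+(\mathcal I_a\otimes\mathrm{id})\delta W_{\mathfrak t}=J_a(\hat y,\delta W).
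$$
By Lemma 3.2(i), $\delta$ commutes with (2.3). Applying $\delta$ to (3.2) therefore shows that $\delta W$ solves (3.2) with $B=\mathcal A$ and $b=\hat y$. Lemma 3.1 gives
$$
\delta W_{\mathfrak t}=\sum_\sigma\sigma\otimes c_{\mathfrak t}[\sigma](\hat y),
$$
and (3.3) turns this into
$$
MW_{\mathfrak t}=\sum_\sigma g(\sigma)\,\bullet^{[\sigma]}\,c_{\mathfrak t}[\sigma](\hat y).\tag{3.5}
$$

The sum in (3.5) is finite, because $c_{\mathfrak t}[\bullet^{\mathfrak o}]=F_{\mathfrak t,\mathfrak o}$ vanishes for all but finitely many $\mathfrak o$. Each $c_{\mathfrak t}[\sigma]$ is polynomial in the noise variables, and $\hat y_a=\mathcal I_a[\mathbf 1]$ for noise labels since $M\mathbf 1=\mathbf 1$. So for $\mathfrak t\in\mathfrak L_+$, equation (3.5) has the form
$$
MW_{\mathfrak t}=\sum_{\mathfrak l}G^{\mathfrak l}_{\mathfrak t}\big(J(u,MW)\big)\,\Xi_{\mathfrak l},
$$
for finitely many functions $G^{\mathfrak l}_{\mathfrak t}\in\mathscr P$ that do not depend on the choice of $u$.

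To identify these functions, compare the coefficients of $\Xi_{\mathfrak l}$. On the right it is $G^{\mathfrak l}_{\mathfrak t}(u)$. On the left, recall that $W_{\mathfrak t}$ is supported on $\mathfrak t$-conforming trees. If $\mathfrak l\in\mathfrak D_{\mathfrak t}$, the coefficient is $(MF)^{\mathfrak l}_{\mathfrak t}(u)$, by Lemma 2.3 and (2.8). Otherwise it is zero, by Lemma 3.2(iii). As $u$ is arbitrary, $G=MF$. Thus $MW=\Phi^{MF}(u,MW)$, which means that $MW=W^{MF}(u)$. $\square$

**Remark 3.3.** Formula (3.5) gives the counterterms directly, including those that involve noises, with no need to compute the adjoint of $M$. Take the right hand side $u^2+u^2\zeta_1+\zeta_2$ considered in [BCCH21, Sec. 3.2], and $\sigma=\mathcal I[\mathcal I[\Xi_2]]\,\mathcal I[\Xi_2]$. Then (3.1) gives the counterterm $4g(\sigma)\,u\,(1+\zeta_1)^2$.

## 4 Renormalised PDEs

We now pass to modelled distributions, in the notation of [Hai14] and [BCCH21, Sec. 5]. Let $G_{\mathfrak t}$ be the Green's function of $\partial_0-\mathscr L_{\mathfrak t}$ and $\mathcal P_{\mathfrak t}$ its abstract lift. Let $\mathcal Q_{\le\gamma}$ be the projection onto trees with $|\tau|_+\le\gamma$, and $\mathbb 1_+$ the indicator of positive times.

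Let $(\Pi,\Gamma)$ be the canonical model of a smooth noise $\xi$, and write $\xi_{\hat{\mathfrak l}}=\prod_{(\mathfrak t,p)\in\hat{\mathfrak l}}\partial^p\xi_{\mathfrak t}$. Take $M\in\mathfrak R$ commuting with the integration maps, as in Remark 2.5. The renormalised model satisfies $\hat\Pi_x=\Pi_xM$ [BHZ19, Thm 6.15], and we denote its reconstruction operator by $\hat{\mathcal R}$.

Set $L_0=\max\{\ell(\tau):\tau\in\mathcal T^{\rm ex},\ |\tau|_+\le0\}$ and $L=\overline{L_0}$. Choose $\gamma$ such that the exponents $\gamma_{\mathfrak t}=\gamma+\mathrm{reg}(\mathfrak t)$ satisfy $\gamma_{\mathfrak t}-|\mathfrak t|_{\mathfrak s}>\gamma_L$.

**Theorem 4.1** (cf. [BCCH21, Thm 5.7]). *Let $F$ obey $R$. Let $U$ be an $\mathcal H^{\rm ex}$-valued modelled distribution for the renormalised model, with $U_{\mathfrak t}\in\mathcal D^{\gamma_{\mathfrak t},\eta_{\mathfrak t}}$ and $\eta_{\mathfrak t}>-\mathfrak s_0$. Suppose that on a time interval $(0,T)$ it solves*
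$$
U_{\mathfrak t}=\mathcal P_{\mathfrak t}f_{\mathfrak t}+G_{\mathfrak t}u_0^{\mathfrak t},\qquad f_{\mathfrak t}=\mathbb 1_+\mathcal Q_{\le\gamma_{\mathfrak t}-|\mathfrak t|_{\mathfrak s}}\sum_{\mathfrak l}F^{\mathfrak l}_{\mathfrak t}(U)\Xi_{\mathfrak l},
$$
*where $f_{\mathfrak t}\in\mathcal D^{\bar\gamma,\bar\eta}$ for some $\bar\gamma>0$ and $\bar\eta>-\mathfrak s_0$. Then $v=\hat{\mathcal R}U$ is a mild solution on $(0,T)$, with initial condition $u_0$, of*
$$
\partial_0v_{\mathfrak t}=\mathscr L_{\mathfrak t}v_{\mathfrak t}+\sum_{(\hat{\mathfrak l},\mathfrak o)\in\mathfrak D_{\mathfrak t}}(MF)^{(\hat{\mathfrak l},\mathfrak o)}_{\mathfrak t}(\mathbf v)\,\xi_{\hat{\mathfrak l}},\qquad\mathbf v_{(\mathfrak t,p)}=\partial^pv_{\mathfrak t}.
$$

Uniqueness for this equation is a question about classical PDEs with smooth coefficients, in which renormalisation plays no part.

The deduction follows [BCCH21] and uses four standard facts.

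**(A1)** One has $v_{\mathfrak t}=G_{\mathfrak t}*\hat{\mathcal R}f_{\mathfrak t}+G_{\mathfrak t}u_0^{\mathfrak t}$, and $U^R_{\mathfrak t}$ agrees with $f_{\mathfrak t}$ in degrees below $\gamma_{\mathfrak t}-|\mathfrak t|_{\mathfrak s}$ [Hai14, Thm 5.12, Sec. 7.1].

**(A2)** For a smooth model and a modelled distribution $f$ of positive order, $(\hat{\mathcal R}f)(x)=(\hat\Pi_xf(x))(x)$. If $|p|_{\mathfrak s}<\gamma_{\mathfrak t}$, the $p$-th abstract derivative of $U_{\mathfrak t}$ reconstructs to $\partial^pv_{\mathfrak t}$ [Hai14, Rem. 3.15, Prop. 5.28].

**(A3)** The functional $\mathrm{ev}(\tau)=(\Pi_x\tau)(x)$ is multiplicative, vanishes when $|\tau|_+>0$, and sends $\Xi_{(\hat{\mathfrak l},\mathfrak o)}$ to $\xi_{\hat{\mathfrak l}}(x)$ [BHZ19, Sec. 6.2].

**(A4)** By subcriticality and normality [BHZ19, Sec. 5], $|\mathcal I_a[\tau]|_+\ge\mathrm{reg}(a)$ for $a=(\mathfrak t,p)$ and $\mathfrak t$-conforming $\tau$. Moreover, $\mathrm{reg}(\mathfrak t)<|\mathfrak t|_{\mathfrak s}+\mathrm{reg}(a)$ whenever $a$ occurs in an element of $R(\mathfrak t)$.

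*Proof of Theorem 4.1.* Fix $x$ with time coordinate in $(0,T)$, and write $U(x)$ in the form (2.5). By (A1) and the choice of $\gamma$, the hypothesis of Theorem 2.6 holds at $x$, with $L_0$ in place of $L$.

By (A3), $\mathrm{ev}=\mathrm{ev}\circ\mathbf p_{\le L_0}$ on series supported on $\mathcal T^{\rm ex}$. The series $\Phi^{MF}_{\mathfrak t}(u,MU^R)$ is of this kind, by Proposition 2.7 and (T2). Since $M$ preserves degrees, (A1), (A2) and Theorem 2.6 give
$$
(\hat{\mathcal R}f_{\mathfrak t})(x)=\mathrm{ev}\big(Mf_{\mathfrak t}(x)\big)=\mathrm{ev}\big(MU^R_{\mathfrak t}\big)=\mathrm{ev}\big(\Phi^{MF}_{\mathfrak t}(u,MU^R)\big).
$$

For each variable $a$ on which some $(MF)^{\mathfrak l}_{\mathfrak t}$ depends, put $z_a=\mathrm{ev}(J_a(u,MU^R))$. If $a\in\mathcal O_+$, then $z_a=u_a$ by (A3) and (A4). In the variables of $\mathcal O_-$ the function $(MF)^{\mathfrak l}_{\mathfrak t}$ is a polynomial, so its Taylor expansion is exact. By multiplicativity of $\mathrm{ev}$, the last expression above therefore equals $\sum_{\mathfrak l}(MF)^{\mathfrak l}_{\mathfrak t}(z)\,\xi_{\hat{\mathfrak l}}(x)$.

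Finally, let $a=(\mathfrak t',p)$ be such a variable. It occurs in an element of $R(\mathfrak t)$, because $MF$ satisfies (2.4). By (A4), $\gamma_{\mathfrak t'}-|p|_{\mathfrak s}>\gamma_{\mathfrak t}-|\mathfrak t|_{\mathfrak s}>0$. Since $J_a(u,MU^R)=MJ_a(u,U^R)$, it follows from (A2) that $z_a=\partial^pv_{\mathfrak t'}(x)$. The claim now follows from (A1). $\square$

## Appendix A. Additional proofs

*Proof of Proposition 2.7.* Let $\mathbf 0$ be the driver with $\Xi_{\mathbf 0}=\mathbf 1$. For $\lambda\in\mathbb R^{\mathfrak L_+}$, obtain $F^\lambda$ from $F$ by adding the constant $\lambda_{\mathfrak t}$ to each $F^{\mathbf 0}_{\mathfrak t}$. By (R2), $F^\lambda$ still satisfies (2.4). By (3.4), the tree $\mathbf 1$ occurs in $M\tau$ only for $\tau=\mathbf 1$, so that $(MF^\lambda)^{\mathbf 0}_{\mathfrak t}=F^{\mathbf 0}_{\mathfrak t}+\lambda_{\mathfrak t}$.

Let $\mathfrak l=(\hat{\mathfrak l},\mathfrak o)$, and let $\alpha$ be a multiset in $\mathcal O$ with $\mathfrak o\notin D(\mathfrak t,\hat{\mathfrak l}+\alpha)$. The tree $\Xi_{\mathfrak l}\prod_{a\in\alpha}\mathcal I_a[\mathbf 1]$ is not $\mathfrak t$-conforming. By Lemmas 3.2(iii) and 2.4, it does not occur in $MW^{F^\lambda}_{\mathfrak t}(u)=W^{MF^\lambda}_{\mathfrak t}(u)$. Lemma 2.3 then gives
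$$
D^\alpha(MF^\lambda)^{\mathfrak l}_{\mathfrak t}(u)\prod_{(\mathfrak t',p)\in\alpha}\big(F^{\mathbf 0}_{\mathfrak t'}(u)+\lambda_{\mathfrak t'}\big)=0\qquad\text{for all }\lambda.
$$
The first factor is polynomial in $\lambda$ and vanishes on a dense set, hence also at $\lambda=0$. So $MF$ satisfies (2.4).

Lemma 2.4 now yields $W^{M'(MF)}(u)=M'MW^F(u)=W^{(M'M)F}(u)$. Comparing the coefficients of the drivers gives $M'(MF)=(M'M)F$.

For the last claim, expand $(MF)^{\mathfrak l}_{\mathfrak t}$ as in Definition 2.1 and let $\alpha'\le\alpha_j$. Then $D^{\alpha'}(MF)^{\mathfrak l}_{\mathfrak t}\not\equiv0$, so $\mathfrak o\in D(\mathfrak t,\hat{\mathfrak l}+\alpha')$. By hypothesis, this set is contained in $D(\mathfrak t,\hat{\mathfrak l}+\alpha'+\alpha'')$ for every multiset $\alpha''$ in $\mathcal O_+$. $\square$

## Appendix B. Symbolic index

| Symbol | Meaning | Section |
|---|---|---|
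| $\mathcal E$, $\mathcal O$ | All edge labels, kernel labels | 2.1 |
| $\mathcal V$, $\mathcal A$ | Series of trees, those with $\mathfrak o=0$ at the root | 2.1 |
| $[\sigma]$ | Extended decoration left by collapsing $\sigma$ | 2.1 |
| $J$, $\Phi^F$ | Abstract jet, lifted right hand side | 2.3 |
| $\ell$, $\mathbf p_{\le L}$ | Truncation parameter and its projection | 2.4 |
| $W^F(u)$ | Formal solution with polynomial part $u$ | 2.4 |
| $c_{\mathfrak t}[\tau]$ | Normalised elementary differential, with noises as variables | 3.1 |
| $\delta$, $\hat g$ | The two factors of $M$ | 3.2 |
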